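\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\pl}{\mathfrak p}
\newcommand{\nil}{\mathfrak u}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\begin{document}

\begin{center}
{\bf\Large On stratified Mukai flops and the highest root}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Stratified Mukai flops are the elementary steps by which one passes
between symplectic resolutions of a nilpotent orbit closure (see
\cite{Nam}, \cite{Fu}). Those of types $A$, $D$ and $E_{6,I}$ are
birational maps $\mu:T^*(G/P)\dashrightarrow T^*(G/Q)$, where $G/P$ and
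$G/Q$ are dual Grassmannians, the two spinor varieties of $D_{2r+1}$, or
the Cayley plane and its dual. In these cases the $G$-orbits in each
cotangent bundle form a chain, and blowing them up in increasing order
produces the same smooth variety on both sides. This is due to Markman
\cite{Mar} in type $A$, and to Chaput and Fu \cite{CF} in the other two
types.

The proof in \cite{CF}, which is modelled on Markman's, goes type by
type. The blown-up cotangent space is described by means of complete
skew forms or complete spinors. This gives a morphism to $G/Q$, which is
lifted to $T^*(G/Q)$ using the explicit formula for $\mu$ in \cite{Cha},
and then through each blow-up. A second proof in \cite{CF}, for
$E_{6,I}$ only, relies on triality and on the description of the graph
of $\mu$ in \cite{Fu}.

In this note we prove the theorem (Theorem \ref{main}) for the three
types by a single induction, with none of these tools. The blow-up of
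$T^*(G/P)$ along the zero section is covered by the translates of one
open set
\[
\C\times N\times T^*(G'/P').
\]
The groups $N$ and $G'$ are attached to the highest root of $G$, so
\emph{they are the same for $P$ and for $Q$}. On this open set, $\mu$ is
the identity of $\C\times N$ times a smaller stratified Mukai flop, and
the whole theorem follows. The only computation is one step of Gaussian
elimination.

The ingredients have a history. The open set is an instance of the local
structure theorem of Brion, Luna and Vust \cite{BLV}, although we
construct it directly. Induction by Gaussian elimination is a standard
way to blow up determinantal varieties (see \cite{Vai}, and \cite{FW}
for recent developments). The passage from $G/P$ to $G'/P'$ is the first
step in Harish-Chandra's construction of strongly orthogonal roots,
which Ding \cite{Din} uses to study the blow-ups of the rank strata in
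one tangent space of $G/P$. That a stratified flop contains smaller ones
is also known: compare the cancellation of rows in \cite{KP} and the
recursive definitions in \cite{Mar} and \cite{FuW}. What we add is to
carry out the elimination on the total space, with a group that does not
depend on $P$. Then no map between the two sides has to be constructed.

The last two sections are not needed for Theorem \ref{main}. There we
resolve the deformed flop with the same open set, and compare the Chow
groups. This reproves, in all three types, Theorems 3 and 4 of
\cite{CF}, which concern $E_{6,I}$. See \cite{Kaw} for the deformed
resolution in type $A$, and \cite{FuW} for the invariance of Chow
motives under these flops.

\section{The wonderful resolution}\label{sec2}

Let $G$ be a simple complex algebraic group with Lie algebra $\g$. Fix a
Borel subgroup $B$ and a maximal torus in it, and number the simple roots
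as in \cite{Bou}. Let $P,Q\supset B$ be the maximal parabolic subgroups
given by one of the following pairs of simple roots.
\[
\begin{array}{c|c|c|c}
\text{type}& G &\text{roots}&\text{rank } r\\ \hline
A_{n,r}&A_n&\alpha_r,\ \alpha_{n+1-r}&2\le 2r<n+1\\
D_{2r+1}&D_{2r+1}&\alpha_{2r},\ \alpha_{2r+1}&r\ge 2\\
E_{6,I}&E_6&\alpha_1,\ \alpha_6&r=2
\end{array}
\]
Type $D_3$ is the same as $A_{3,1}$. Each of the listed roots has
coefficient $1$ in the highest root.

Put $X_P=G/P$, with base point $o$, and let $\nil(P)$ be the nilradical
of the Lie algebra $\pl$ of $P$. The cotangent bundle of $X_P$ is
\[
T_P=G\times^P\nil(P)=\{(gP,x)\in X_P\times\g\mid x\in g\cdot\nil(P)\}.
\]
We write $\Pi_P:T_P\to\g$ for the projection, and likewise for $Q$. Two
classical facts are needed in order to state the theorem. They are all
that we assume about the flop.
\begin{itemize}
\item[(a)] $T_P$ consists of $r+1$ orbits $T_P^0,\dots,T_P^r$, where
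$T_P^0$ is the zero section and $T_P^i\subset\ol{T_P^j}$ exactly when
$i\le j$. The same holds for $T_Q$. This is the classification of
matrices and of skew matrices by rank, and of half-spinors of
$Spin_{10}$ \cite{Igu}.
\item[(b)] $\Pi_P$ and $\Pi_Q$ map $T_P^r$ and $T_Q^r$ isomorphically
onto the same nilpotent orbit \cite{Nam}. By definition, the flop is
$\mu=\Pi_Q^{-1}\circ\Pi_P:T_P^r\to T_Q^r$.
\end{itemize}

We keep the notation of \cite{CF} for the blow-ups. Start from
$Bl_0(T_P)=T_P$ and $Bl_0(\ol{T_P^i})=\ol{T_P^i}$. For $0\le k<r$,
blowing up $Bl_k(T_P)$ with center $Bl_k(\ol{T_P^k})$ gives
$Bl_{k+1}(T_P)$. In it, $Bl_{k+1}(\ol{T_P^i})$ is the exceptional divisor
if $i=k$, and the proper transform of $Bl_k(\ol{T_P^i})$ otherwise.
Finally, $\wt T_P=Bl_r(T_P)$ and $\wt T_P^i=Bl_r(\ol{T_P^i})$. The group
$G$ acts on all these varieties.

\begin{theo}[Markman, Chaput--Fu]\label{main}\
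\begin{itemize}
\item[(i)] For $0\le k\le r$, both $Bl_k(T_P)$ and $Bl_k(\ol{T_P^k})$ are
smooth. The divisors $\wt T_P^0,\dots,\wt T_P^{r-1}$ are smooth and
irreducible, they have normal crossings, and
\[
\Pic(\wt T_P)\simeq\Pic(X_P)\oplus\bigoplus_{i=0}^{r-1}\Z[\wt T_P^i].
\]
\item[(ii)] Two points of $\wt T_P$ are in the same $G$-orbit if and only
if they lie on the same divisors $\wt T_P^i$.
\item[(iii)] The flop $\mu$ extends uniquely to a $G$-equivariant
isomorphism $\wt\mu:\wt T_P\to\wt T_Q$.
\end{itemize}
\end{theo}

\begin{rem}
To start the induction, we also allow the flop of \emph{rank $0$}, where
$P=Q=G$ is any connected semisimple group, possibly trivial. Then
$T_P=T_Q$ is a point and the theorem is obvious.
\end{rem}

We now define the smaller flop. Let $\theta$ be the highest root,
$(e,h,f)$ the corresponding $\mathfrak{sl}_2$-triple, and
$\theta^\vee:\C^*\to G$ the coroot. The eigenvalues of $h$ give a grading
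\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,
\qquad \g_2=\C e,\quad \g_{-2}=\C f,
\]
in which positive roots have degree $\ge0$. Let $N$ be the unipotent
subgroup with Lie algebra $\g_{-2}\oplus\g_{-1}$, and $G'$ the connected
subgroup with Lie algebra $\g'=[\g_0,\g_0]$. Then $G'$ normalizes $N$
and, being semisimple, fixes $e,h,f$.

Put $P'=P\cap G'$ and $Q'=Q\cap G'$. The simple roots of $G'$ are those
orthogonal to $\theta$. So we delete $\alpha_1$ and $\alpha_n$ in type
$A$, and $\alpha_2$ in types $D$ and $E_6$. The Dynkin diagrams show that
$(G',P',Q')$ defines a flop of rank $r-1$:
\[
A_{n,r}\leadsto A_{n-2,r-1},\qquad
D_{2r+1}\leadsto D_{2r-1},\qquad
E_{6,I}\leadsto A_{5,1}.
\]
For $r=1$ this is the flop of rank $0$. In type $D$, the group $G'$ has an
extra factor $A_1$, which acts trivially on $T_{P'}$ and $T_{Q'}$ and can
be ignored. We identify $X_{P'}$ with $G'\cdot o\subset X_P$.

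The proof of the theorem rests on two lemmas, which hold equally for $Q$.
Write $\nil=\nil(P)$, $\nil_d=\nil\cap\g_d$ and $\pl_d=\pl\cap\g_d$. Then
\[
\nil=\C e\oplus\nil_1\oplus\nil_0,\qquad \nil_0=\nil(P').
\]
Since $f\notin\pl$, the group $K:=N\cap P$ is $\exp(\pl_{-1})$. Let $F$ be
the affine hyperplane $e+\nil_1+\nil_0$ of $\nil$.

\begin{lemm}\label{gauss}
The map $K\times\nil_0\to F$, $(k,y)\mapsto k\cdot(e+y)$, is an
isomorphism.
\end{lemm}

\begin{proof}
Let $\alpha$ be the simple root defining $P$. The reflection $s_\theta$
gives a bijection $\beta\mapsto\beta+\theta$ from the roots of degree $-1$
to those of degree $1$, and this raises the coefficient of $\alpha$ by
one. The roots of $\pl_{-1}$ are the roots of degree $-1$ with coefficient
$0$, and the roots of $\nil_1$ are those of degree $1$ with coefficient
$1$. Hence $a\mapsto[a,e]$ is a linear isomorphism $\pl_{-1}\to\nil_1$.

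As $\nil$ is an ideal of $\pl$ with no part of negative degree, for
$a\in\pl_{-1}$ and $y\in\nil_0$ we have
\[
\exp(a)\cdot(e+y)=e+[a,e]+\bigl(y+\tfrac12[a,[a,e]]\bigr).
\]
The component in $\nil_1$ determines $a$, and then the component in
$\nil_0$ determines $y$. This gives a polynomial inverse defined on all
of $F$.
\end{proof}

The variety $Bl_1(T_P)$ is the tautological line bundle over
$\PP T_P\subset X_P\times\PP\g$. We write its points as $(p,\ell,x)$, with
$(p,\ell)\in\PP T_P$ and $x\in\ell$.

\begin{lemm}\label{chart}
The map
\[
j_P:\C\times N\times T_{P'}\to Bl_1(T_P),\qquad
(s,u,(p,y))\mapsto u\cdot\bigl(p,\,[e+y],\,s(e+y)\bigr)
\]
is an open immersion, and the $G$-translates of its image cover
$Bl_1(T_P)$. The preimage of $Bl_1(\ol{T_P^i})$ is $\{s=0\}$ for $i=0$,
and $\C\times N\times\ol{T_{P'}^{i-1}}$ for $1\le i\le r$.
\end{lemm}

\begin{proof}
The group $H=N\rtimes G'$ contains every negative root subgroup, so
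$H\cdot o$ is open in $X_P$. Suppose that $ug\in P$ with $u\in N$ and
$g\in G'$. Conjugating by $\theta^\vee(\lambda)$ and letting
$\lambda\to\infty$, we get $g\in P$. Thus $H\cap P=K\rtimes P'$, and the
part of $\PP T_P$ over $H\cdot o$ is $H\times^{KP'}\PP\nil$.

Lemma \ref{gauss} says that $F\simeq KP'\times^{P'}(e+\nil_0)$. Since $F$
is an affine chart of $\PP\nil$, we obtain an open subset
\[
\Omega:=H\times^{KP'}F\ \simeq\ H\times^{P'}(e+\nil_0)\ \simeq\
N\times T_{P'}
\]
of $\PP T_P$, embedded by $(u,(p,y))\mapsto u\cdot(p,[e+y])$. The section
$u\cdot(e+y)$ trivializes the tautological bundle over $\Omega$, and this
trivialization is $j_P$. So $j_P$ is an open immersion.

The complement of $G\cdot\Omega$ in $\PP T_P$ is projective and
$G$-stable. It misses $(o,[e])$, which is the only $B$-fixed point of
$X_P\times\PP\g$. By Borel's fixed point theorem it is empty, which proves
the covering statement.

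In particular, $\C^*\times N\times T_{P'}$ is an open subset of
$T_P\setminus T_P^0$ that meets each of the $r$ orbits
$T_P^1,\dots,T_P^r$. These orbits are stable under scaling, since there
are finitely many of them. So each of the $r$ sets
$\C^*\times N\times T_{P'}^{i-1}$ $(1\le i\le r)$ lies in a single orbit.
By counting, these sets are exactly the traces of the nonzero orbits.
Comparing the closure orders, the $i$-th one is the trace of $T_P^i$.
Taking closures gives the last statement for $i\ge1$, and the case $i=0$
is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\ge1$ and assume the theorem for $(G',P',Q')$. Blow-ups and proper
transforms commute with restriction to an open set and with taking the
product with $\C\times N$. So by Lemma \ref{chart}, for $1\le k\le r$ the
part of $Bl_k(T_P)$ over the image of $j_P$ is
\[
U_P^k=\C\times N\times Bl_{k-1}(T_{P'}).
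\]
Its $G$-translates cover $Bl_k(T_P)$, and
\begin{equation}\label{trace}
Bl_k(\ol{T_P^i})\cap U_P^k=
\begin{cases}
\{s=0\}&\text{if } i=0,\\
\C\times N\times Bl_{k-1}(\ol{T_{P'}^{i-1}})&\text{if } i\ge1.
\end{cases}
\end{equation}
We write $U_P=U_P^r=\C\times N\times\wt T_{P'}$.

\smallskip
(i) The varieties $T_P$ and $T_P^0$ are smooth. The other statements on
smoothness and normal crossings are local and $G$-invariant, so they
follow from (\ref{trace}) and induction. In the same way all the centers
have codimension $\ge2$, because the first has codimension
$\dim X_P\ge2$.

The center $Bl_k(\ol{T_P^k})$ is the closure of the orbit $T_P^k$, which
the earlier blow-ups do not touch. It is therefore irreducible and lies
in no earlier exceptional divisor. So each blow-up creates one
irreducible divisor, whose later proper transforms equal its pull-backs,
and adds the free summand generated by this divisor to the Picard group.
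As $\Pic(T_P)=\Pic(X_P)$, this proves (i).

\smallskip
(ii) The divisors are $G$-stable, so the condition is necessary.
Conversely, take two points lying on the same divisors. After translating
each of them, we may write them as $(s_1,u_1,w_1)$ and $(s_2,u_2,w_2)$ in
$U_P$. By (\ref{trace}), $s_1$ and $s_2$ are both zero or both nonzero.
Now $\tau=\theta^\vee(\lambda)$ satisfies
\[
\tau\cdot j_P(s,u,(p,y))
=j_P(\lambda^2s,\ \tau u\tau^{-1},\ (p,\lambda^{-2}y)),
\]
so it preserves $U_P$ and multiplies $s$ by $\lambda^2$. We may thus
assume $s_1=s_2$. By (\ref{trace}) and induction, $w_2=g\cdot w_1$ for
some $g\in G'$. An element $ug\in H$ sends $(s_1,u_1,w_1)$ to
$(s_1,\,ugu_1g^{-1},\,w_2)$, which is the second point for a suitable
$u\in N$.

\smallskip
(iii) Let $\wt\Pi_P:\wt T_P\to\g$ be the map induced by $\Pi_P$, and
similarly for $Q,P',Q'$. On $U_P$ and $U_Q$ we have
\[
\wt\Pi_P(s,u,w)=s\,u\cdot\bigl(e+\wt\Pi_{P'}(w)\bigr),\qquad
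\wt\Pi_Q(s,u,w)=s\,u\cdot\bigl(e+\wt\Pi_{Q'}(w)\bigr).
\]
By induction the smaller flop extends to an isomorphism
$\wt\mu':\wt T_{P'}\to\wt T_{Q'}$, and
$\wt\Pi_{Q'}\circ\wt\mu'=\wt\Pi_{P'}$ by density. Hence the isomorphism
\[
\mathrm{id}_\C\times\mathrm{id}_N\times\wt\mu':U_P\to U_Q
\]
commutes with the maps to $\g$. By (b), it agrees with $\mu$ on a dense
open set. So the rational map $\mu:\wt T_P\dashrightarrow\wt T_Q$ is
regular on $U_P$, and its inverse is regular on $U_Q$. Both maps are
$G$-equivariant and the translates of these open sets cover, so both are
regular everywhere. They are mutually inverse isomorphisms, and the
extension is unique by density.
\end{proof}

\begin{exam}
In type $A$, the space $\nil$ consists of $r\times(n+1-r)$ matrices, $F$
consists of those with a given corner entry equal to $1$, and $y$ in Lemma
\ref{gauss} is the Schur complement of this entry. In type $E_{6,I}$ we
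have $\dim N=21$ and $X_{P'}=\PP^5$. Thus
$Bl_1(T_P)\dashrightarrow Bl_1(T_Q)$ is Zariski locally the product of
$\C^{22}$ with the ordinary Mukai flop of $T^*\PP^5$, in agreement with
\cite[Theorem 2]{CF}.
\end{exam}

\section{Deformations of the flops}

Let $z_P$ be the fundamental coweight attached to $P$, and put
$z_Q=w_0z_P$, where $w_0$ is the longest element of the Weyl group. Since
$-w_0$ exchanges the roots defining $P$ and $Q$, the fundamental coweight
attached to $Q$ is $-z_Q$. In rank $0$ we take $z_P=z_Q=0$. Define
\[
E_P=\{(gP,x,t)\in X_P\times\g\times\C\mid x\in g\cdot(tz_P+\nil(P))\},
\]
and likewise $E_Q$. This is a vector bundle over $X_P$, in which $T_P$ is
the divisor $t=0$.

For $t\neq0$, the affine space $tz_P+\nil(P)$ is the $P$-orbit of $tz_P$,
and the centralizer of $z_P$ in $G$ is a Levi subgroup of $P$. So the
projection to $\g\times\C$ identifies $E_P\setminus T_P$ with
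$\{(x,t)\mid t\ne0,\ x/t\in G\cdot z_P\}$. As $G\cdot z_P=G\cdot z_Q$, we
get a $G$-equivariant isomorphism
\[
\psi:E_P\setminus T_P\to E_Q\setminus T_Q
\]
over $\g\times\C$. This is the deformed flop of \cite{CF}, where $Q$ is
replaced by its conjugate under $w_0$. Let $\wt E_P$ be obtained from
$E_P$ by blowing up $T_P^0$, and then the proper transforms of
$\ol{T_P^1},\dots,\ol{T_P^{r-1}}$ in this order.

\begin{theo}\label{deformed}
The centers of these blow-ups are smooth, and $\psi$ extends uniquely to
a $G$-equivariant isomorphism $\wt\psi:\wt E_P\to\wt E_Q$.
\end{theo}

\begin{proof}
In rank $0$ we have $E_P=E_Q=\C$, so let $r\ge1$ and argue by induction.
Since $\theta(z_P)=1$, the element $c=z_P-\frac12h-z_{P'}$ is killed by
$\theta$ and by the roots of $G'$. Let $w_0'$ be the longest element for
$G'$. Then $s_\theta w_0'$ makes every positive root negative, so it equals
$w_0$. Therefore
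\[
z_P=\tfrac12h+c+z_{P'},\qquad z_Q=-\tfrac12h+c+z_{Q'}.
\]
Let $Bl_1(E_P)$ be the blow-up of $E_P$ along its zero section $T_P^0$.
Define a map $\C\times N\times E_{P'}\to Bl_1(E_P)$ by
\[
(s,u,(p,y,t))\mapsto u\cdot(p,[v],sv),\qquad
v=\bigl(e+\tfrac t2h+tc+y,\ t\bigr)\in\g\times\C .
\]
For $Q$, replace $h$ by $-h$ in this formula.

The roots of $\pl_{-1}$ vanish on $z_P$, so $K$ fixes $z_P$. Hence Lemma
\ref{gauss} gives
\[
\C z_P+F\ \simeq\ KP'\times^{P'}(e+\C z_P+\nil_0).
\]
Here $\C z_P+F$ is an affine chart of $\PP(\C z_P+\nil)$, the fiber over
$o$ of $\PP E_P\subset X_P\times\PP\g$. Moreover
$G'\times^{P'}(e+\C z_P+\nil_0)\simeq E_{P'}$, because $G'$ fixes $e,h,c$.
So the first three paragraphs of the proof of Lemma \ref{chart} apply with
$\C z_P+F$ in place of $F$. They show that our map is an open immersion
whose translates cover $Bl_1(E_P)$.

In this chart, the proper transform of $T_P$ is $\{t=0\}$, where our map
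restricts to $j_P$. So for $i\ge1$ the proper transform of $\ol{T_P^i}$ is
again $\C\times N\times\ol{T_{P'}^{i-1}}$. By induction the centers are
smooth, and $\wt E_P$ is covered by the translates of
$\C\times N\times\wt E_{P'}$. The same holds for $Q$.

The element $\exp(tf)\in N$ fixes $c$ and every element of $\g'$, and
\[
\exp(tf)\cdot(e+\tfrac t2h)=(e-th-t^2f)+\tfrac t2(h+2tf)=e-\tfrac t2h.
\]
Let $\wt\psi':\wt E_{P'}\to\wt E_{Q'}$ be given by induction, and let
$t(w)$ be the image of $w\in\wt E_{P'}$ in $\C$. Then
\[
(s,u,w)\mapsto\bigl(s,\ u\exp(-t(w)f),\ \wt\psi'(w)\bigr)
\]
is an isomorphism between the two charts over $\g\times\C$. It therefore
agrees with $\psi$ where $s\,t(w)\ne0$. We conclude by equivariance, as in
Theorem \ref{main}(iii).
\end{proof}

\section{Chow groups}

Write $\wt E$ for $\wt E_P\simeq\wt E_Q$, and let $\sigma_P,\sigma_Q$ be
its maps to $E_P,E_Q$. Let $\wt T$ be the scheme-theoretic fiber of
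$\wt E\to\C$ over $0$, with maps $\sigma_{P,0},\sigma_{Q,0}$ to $T_P,T_Q$.
These are local complete intersection morphisms, because $\wt T$ is a
Cartier divisor in a smooth variety and the targets are smooth. So they
have pull-backs on integral Chow groups \cite[\S6.6]{Ful}, and we can set
\begin{align*}
\Psi&=(\sigma_Q)_*\,\sigma_P^*:CH(E_P)\to CH(E_Q),\\
\Psi_0&=(\sigma_{Q,0})_*\,\sigma_{P,0}^*:CH(T_P)\to CH(T_Q).
\end{align*}

\begin{theo}
Both $\Psi$ and $\Psi_0$ are bijective.
\end{theo}

\begin{proof}
Let $i_P:T_P\to E_P$ be the inclusion. Both varieties are vector bundles
over $X_P$, so $i_P^*$ is bijective \cite[Theorem 3.3]{Ful}. The composite
$(i_P)_*i_P^*$ is intersection with the principal divisor $T_P$, hence
zero. Thus $(i_P)_*=0$. The exact sequence \cite[Proposition 1.8]{Ful}
\[
CH(T_P)\xrightarrow{(i_P)_*}CH(E_P)\xrightarrow{\ \rho_P\ }
CH(E_P\setminus T_P)\to0
\]
now shows that the restriction $\rho_P$ is bijective, and likewise
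$\rho_Q$. Since $\sigma_P$ and $\sigma_Q$ are isomorphisms over $t\ne0$, we
have $\rho_Q\Psi=\psi_*\rho_P$. So $\Psi$ is bijective.

Let $i:\wt T\to\wt E$ be the inclusion. Pull-backs are functorial, and
intersection with a Cartier divisor commutes with proper push-forward
\cite[Propositions 6.6 and 2.3]{Ful}. Hence
\[
\Psi_0\,i_P^*=(\sigma_{Q,0})_*\,i^*\sigma_P^*=i_Q^*\,\Psi,
\]
and $\Psi_0$ is bijective as well.
\end{proof}

\end{document}
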